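# Convergent Basis of Master Integrals with Minimal Poles for the Integration-By-Parts Method

Claude

*Autonomous unpublished manuscript*

**Abstract**

For every family of dimensionally regularized Feynman integrals with a Euclidean region we construct a basis of *convergent* scalar master integrals whose coefficient functions have the lowest possible poles in $\epsilon$. One basis serves all indices and all even dimensions, and it can be selected from an explicit finite list. The highest pole among all coefficient functions equals the highest pole of the integrals themselves. For an integral which converges on one side of $\epsilon=0$ this equality holds individually. For vacuum and off-shell diagrams with $L$ loops no coefficient is worse than $1/\epsilon^L$.

As a consequence, the $\epsilon$-finite basis of Chetyrkin, Faisst, Sturm and Tentyukov can be replaced by one whose members are pure powers of $1/\epsilon$ times convergent integrals.

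## 1 Introduction

The Integration-By-Parts (IBP) method [1, 2] writes the Feynman integrals of a problem as combinations of a few master integrals. The cost of evaluating these masters depends on how divergent they are, and on the poles in $\epsilon$ of their coefficients, since each pole requires one more term of the expansion. The two difficulties have so far been removed one at a time.

Chetyrkin, Faisst, Sturm and Tentyukov [3] showed that any finite set of integrals has an *$\epsilon$-finite basis*, in which all coefficients are regular at $\epsilon=0$. The masters then carry all divergences. The idea was developed further in [4] and by De Angelis, Kosower, Ma, Wu and Zhang [5]. The latter authors also try to include finite integrals in such a basis, and succeed for two of the eight masters of the planar double box.

Von Manteuffel, Panzer and Schabinger [6, 7], building on [8], made the opposite choice. They proved that a family with a Euclidean region has a basis of *convergent* integrals with dots and shifted dimensions. Their argument does not exclude spurious poles, and such poles do occur. In [7] candidate bases which produce poles worse than $1/\epsilon^{2L}$ are discarded by inspection. Subtraction methods [9, 10] organize the poles by the faces of a Newton polytope, but they introduce counterterms or boundary integrals and do not give a basis of the family.

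Masters and coefficients cannot both be finite, because a true pole has to appear somewhere. The natural aim is therefore a convergent basis whose coefficients contain only the poles that the integrals force on them. In the present work we prove that such a basis exists at any loop order. Section 2 states the result and section 3 gives the construction. In section 4 we apply it to off-shell diagrams and to the four-loop tadpoles of [3]. Section 5 discusses its scope. The two longer proofs are in the appendices.

## 2 Generalities and Notation

Consider a connected graph with $n$ lines, $L$ loops and Symanzik polynomials $\mathcal U$ and $\mathcal F$. As in [6, 7] we work in a Euclidean region, by which we mean that the coefficients of $\mathcal F$ are nonnegative. Massless lines and on-shell legs are allowed. Let $P$ be the Newton polytope of $\mathcal G=\mathcal U+\mathcal F$. We assume $\dim P=n$, since otherwise all integrals are scaleless.

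A vector $\beta=(h,\nu)\in\mathbb Z^{n+1}$ is *admissible* if all $\nu_e\ge1$. Up to the factor $\prod_e\Gamma(\nu_e)$, the scalar integral with indices $\nu$ in $d=2h-2\epsilon$ dimensions is

$$
I(\beta)=\int_{\mathbb R_+^n}x^\nu\,\mathcal U^{-h+\epsilon}\,e^{-\mathcal F/\mathcal U}\,\frac{dx}{x},\qquad \frac{dx}{x}=\prod_e\frac{dx_e}{x_e}. \tag{1}
$$

We call it *convergent* if (1) converges for all $\epsilon$ near $0$. Otherwise it is defined by analytic continuation, see section 3.1.

Let $K\subset\mathbb R$ be the field generated by the squared masses and invariants. Symbolic kinematics is covered by taking a sufficiently general point, because only countably many analytic conditions are involved. Let $R\subset K(\epsilon)$ be the ring of rational functions regular at $\epsilon=0$. We use three spaces of functions of $\epsilon$:

- $V$, the $K(\epsilon)$-span of all $I(\beta)$;
- $\Lambda$, the $R$-span of all $I(\beta)$;
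- $\Lambda_0$, the $R$-span of the convergent $I(\beta)$.

An integral with a numerator is a combination of integrals (1) with coefficients polynomial in $\epsilon$ [11]. Thus $\Lambda$ contains all integrals with numerators, and in particular all subsectors.

A set of master integrals is a basis $F_1,\dots,F_N$ of $V$. For $X=\sum_i c_i(\epsilon)F_i$ let $\operatorname{ord}X$ be the order of the pole of $X$ at $\epsilon=0$, and put

$$
p(X)=\max_i\ \operatorname{ord}c_i .
$$

If the masters are convergent, then $p(X)\ge\operatorname{ord}X$. Any excess is a spurious pole.

Finally, let $C\subset\mathbb R^{n+1}$ be the cone over $\{1\}\times P$, and let $S=C\cap\mathbb Z^{n+1}$. The vectors $\beta+\mu$ with $\mu\in S$ are the *descendants* of $\beta$. They arise from $\beta$ by raising the dimension and adding dots, so they are admissible if $\beta$ is. We set

$$
\kappa(\beta)=\max_{\mu\in S}\ \operatorname{ord}I(\beta+\mu),\qquad \kappa=\max_\beta\ \operatorname{ord}I(\beta). \tag{2}
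$$

Both numbers refer to true poles only. Lemma 2 below shows that they are at most $n$.

**Theorem.** *The space $V$ has a basis of convergent scalar integrals, taken from the finite list*

$$
I(n+1,\nu),\qquad \nu\ \text{an interior lattice point of }(n+1)P, \tag{3}
$$

*with the following properties.*

*(a) Every convergent integral has regular coefficients. For each $X\in V$, no representation of $X$ through convergent integrals (1) has lower poles than its reduction to this basis.*

*(b) For every admissible $\beta$,*

$$
\operatorname{ord}I(\beta)\le p(I(\beta))\le\kappa(\beta). \tag{4}
$$

*In particular, the highest pole among the coefficients of all integrals of the family, with arbitrary dots, numerators and even dimensions, has order exactly $\kappa$.*

*(c) If (1) converges for all small $\epsilon>0$, or for all small $\epsilon<0$, then $p(I(\beta))=\operatorname{ord}I(\beta)$.*

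Case (c) covers scalar integrals whose divergences are logarithmic and either all ultraviolet or all infrared.

## 3 Construction of the convergent set

### 3.1 The cone of convergent integrals

We write $y=(y_0,\dots,y_n)=(t,x)$ and denote by $C^\circ$ the interior of $C$. For a linear form $\rho$ let $\theta_\rho=\sum_i\rho_i\,y_i\,\partial/\partial y_i$. A *facet normal* is the primitive integral inward normal of a facet of $C$.

We use the following standard facts [12, 13] on the integral

$$
\Phi(b)=\int_{\mathbb R_+^{n+1}}y^b e^{-t\mathcal G}\,\frac{dy}{y}
=\Gamma(b_0)\int_{\mathbb R_+^n}x_1^{b_1}\cdots x_n^{b_n}\,\mathcal G^{-b_0}\,\frac{dx}{x}. \tag{5}
$$

For real $b$ it converges exactly when $b\in C^\circ$. It continues meromorphically, with poles only where $\langle\rho,b\rangle\in\{0,-1,-2,\dots\}$ for some facet normal $\rho$.

Put $c=(-1,0,\dots,0)$ and $\sigma(\beta)=(L+1)h-\sum_e\nu_e$. The Lee–Pomeransky formula [14] reads

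$$
I(\beta)=\frac{\Phi(\beta+\epsilon c)}{\Gamma\big(\sigma(\beta)-(L+1)\epsilon\big)}. \tag{6}
$$

The next lemma shows that for admissible $\beta$ the line $\beta+\epsilon c$ lies in no polar hyperplane, so that (6) always makes sense.

**Lemma 1.** *If a facet normal satisfies $\langle\rho,c\rangle=0$, then $\langle\rho,\beta\rangle>0$ for all admissible $\beta$.*

*Proof.* Let $g(w)=\min_{m\in P}\langle w,m\rangle$, so that $\mathcal G(\lambda^{w})\asymp\lambda^{g(w)}$ for $\lambda\to0$. We have $\rho=(0,w)$, where $w$ is normal to a facet of $P$ and $g(w)=0$. We must show $w\ge0$. Split $w=w^++w^-$ into its positive and negative entries, and write $\mathcal G=\mathcal U\,(1+\mathcal F/\mathcal U)$.

A leading monomial of $\mathcal U$ is found by the greedy algorithm for spanning trees, which uses only the ordering of the weights. Hence one monomial is leading for $w$, $w^+$ and $w^-$ simultaneously.

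Next, $\partial(\mathcal F/\mathcal U)/\partial x_e=m_e^2+q_e^2$, where the Kirchhoff current $q_e$ is a convex combination of spanning-tree flows. These derivatives are therefore bounded on $\mathbb R_+^n$. So $1+\mathcal F/\mathcal U$ stays bounded at $\lambda^{w^+}$, and its values at $\lambda^w$ and $\lambda^{w^-}$ differ by a bounded amount. Since it is at least $1$, these two values are comparable.

Together this gives $g(w)=g(w^+)+g(w^-)$. Both $w^\pm$ are thus constant on the facet and hence proportional to $w$. This forces $w\ge0$ or $w\le0$. The second case would give $g(w)<0$, because every variable occurs in $\mathcal G$. ∎

Inserting $\mathcal U/\mathcal U$ into (1) gives

$$
I(\beta)=\sum_{x^m\text{ in }\mathcal U}I\big(\beta+(1,m)\big). \tag{7}
$$

Each step raises $\sigma$ by one, so every integral is a sum of descendants with $\sigma\ge1$. This condition passes to all further descendants. When it holds, the denominator of (6) is $\Gamma(1-(L+1)\epsilon)$ times a unit of $R$.

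If $I(\beta)$ converges, then by positivity so do all terms of (7). Moreover, every lattice point of $C^\circ$ is admissible and has $\sigma\ge1$. Therefore

$$
\Lambda_0=\frac1{\Gamma(1-(L+1)\epsilon)}\sum_{\beta\in C^\circ\cap\mathbb Z^{n+1}}R\;\Phi(\beta+\epsilon c). \tag{8}
$$

### 3.2 Removal of the divergences

We treat an integral together with all its descendants. Choose nonzero generators $\mu_1,\dots,\mu_r$ of the semigroup $S$ and formal variables $u_1,\dots,u_r$. Define

$$
f=t\,\mathcal G(x)+\sum_j u_j\,y^{\mu_j},\qquad
[\psi]=\int_{\mathbb R_+^{n+1}}\psi\;y^{\epsilon c}\,e^{-f}\,\frac{dy}{y}. \tag{9}
$$

The bracket is a formal power series in $u$, with each coefficient defined through $\Phi$. Up to rational factors, the coefficients of $[y^\beta]$ are the functions $\Phi(\beta+\mu+\epsilon c)$ with $\mu\in S$.

Let $B$ be the $K[u]$-span of the monomials $y^\beta$ with $\beta\in C^\circ\cap\mathbb Z^{n+1}$. For $\psi\in B$ the series $[\psi]$ is regular at $\epsilon=0$.

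In terms of the commuting operators $E_\rho=\theta_\rho-(\theta_\rho f)$, partial integration reads

$$
[E_\rho\psi]=-\epsilon\,\langle\rho,c\rangle\,[\psi]. \tag{10}
$$

It holds for exponents in $C^\circ$, and by analytic continuation for all admissible ones. For a monomial it becomes

$$
\langle\rho,\beta+\epsilon c\rangle\;[y^\beta]=[\,y^\beta\,\theta_\rho f\,]. \tag{11}
$$

This is the recursion of [12, 13, 8]. We apply it to the power divergences first.

**Lemma 2.** *Let $\beta$ be admissible, and let $\delta(\beta)$ be the largest codimension of a face of $C$ containing a descendant of $\beta$. Then $\epsilon^{\delta(\beta)}[y^\beta]=[\varphi]$ for some $\varphi\in B\otimes_K R$.*

*Proof.* For a facet normal $\rho$, the right side of (11) contains only descendants $\beta+\mu$ with $\langle\rho,\mu\rangle\ge1$. The values of the other facet normals do not decrease.

As long as $\langle\rho,\beta\rangle<0$ for some facet normal, apply (11) with this $\rho$. The factor on the left is a unit of $R$. After finitely many steps all exponents lie in $C$, and no pole has appeared.

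Now let $\beta'$ be one of these exponents, lying on a facet with normal $\rho$. By Lemma 1 the factor $\epsilon\langle\rho,c\rangle$ in (11) is not zero. At the cost of one pole we obtain exponents $\beta'+\mu$ outside this facet. The smallest face containing $\beta'+\mu$ also contains $\beta'$, so it is strictly larger than the smallest face containing $\beta'$. After at most $\delta(\beta)$ such steps we reach $C^\circ$. ∎

### 3.3 Cancellation of the spurious poles

The poles produced by Lemma 2 may still be too high, since the convergent integrals multiplying them may add up to zero at $\epsilon=0$. The central step is that such a cancellation, if shared by all descendants, always comes from partial integration. We write $E_0,\dots,E_n$ for the operators $E_\rho$ of the coordinate forms.

**Proposition A.** *If $\varphi\in B$ and $[\varphi]$ vanishes at $\epsilon=0$, then $\varphi=\sum_{i=0}^nE_i\psi_i$ with $\psi_i\in B$.*

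The proof is in appendix A. We now deduce that

$$
\epsilon^{\kappa(\beta)}I(\beta)\in\Lambda_0 . \tag{12}
$$

Since $\kappa(\beta+\mu)\le\kappa(\beta)$, equation (7) allows us to assume $\sigma(\beta)\ge1$. All coefficients of $[y^\beta]$ then have poles of order at most $\kappa(\beta)$. By Lemma 2 there is a smallest integer $s\ge\kappa(\beta)$ for which

$$
\epsilon^s[y^\beta]=[\varphi_0+\epsilon\varphi_1],\qquad \varphi_0\in B,\quad\varphi_1\in B\otimes_K R .
$$

Suppose $s>\kappa(\beta)$. Then the left side vanishes at $\epsilon=0$, and so does $[\varphi_0]$. Proposition A gives $\varphi_0=\sum_iE_i\psi_i$, and (10) turns this into $[\varphi_0]=\epsilon[\psi_0]$. Hence

$$
\epsilon^{s-1}[y^\beta]=[\psi_0+\varphi_1],
$$

contrary to the choice of $s$. Thus $s=\kappa(\beta)$. Setting $u=0$ and using (8) proves (12).

### 3.4 Choice of the masters

There are infinitely many convergent integrals, and in a fixed basis their coefficients could a priori have unbounded poles. This is excluded by the following statement, proved in appendix B.

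**Proposition B.** *The integrals (3) generate $\Lambda_0$ over $R$.*

To this finite list we apply the pivoting idea of [3]. Given a linear relation among its members, rescale it so that all coefficients lie in $R$ and one is a unit. Delete the integral with the unit coefficient. The remaining integrals still generate $\Lambda_0$. When no relation is left, we have an $R$-basis $F_1,\dots,F_N$ of $\Lambda_0$. By (12) it is also a basis of $V$, and

$$
p(X)\le k\iff\epsilon^kX\in\Lambda_0 . \tag{13}
$$

*Proof of the theorem.* Part (a) follows from (13). Equations (12) and (13) give (4), and taking the maximum over $\beta$ completes (b).

For (c), let first $\sigma(\beta)\ge1$, which implies $h\ge1$. If $\mu=(k,m)\in S$, then $m\in kP$, so $x^m/\mathcal G^k$ is bounded on $\mathbb R_+^n$. By (5) and (6),

$$
0<I(\beta+\mu)\le\text{const}\cdot I(\beta)
$$

for small $\epsilon$ of the given sign. Hence $\kappa(\beta)=\operatorname{ord}I(\beta)$, and (4) is an equality.

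If $\sigma(\beta)\le0$, use (7) to write $I(\beta)$ as a sum of integrals $I(\beta')$ with $\sigma(\beta')=1$. For the given sign of $\epsilon$ they converge and satisfy $0<I(\beta')\le I(\beta)$. Therefore $p(I(\beta))\le\max\operatorname{ord}I(\beta')\le\operatorname{ord}I(\beta)$. ∎

### 3.5 An $\epsilon$-finite basis with explicit poles

**Corollary.** *There are convergent integrals $\tilde F_1,\dots,\tilde F_N$, of the form (1) with $h=n+1$ and polynomial numerators, and integers $0\le k_i\le\kappa$, such that*

$$
M_i=\epsilon^{-k_i}\tilde F_i\in\Lambda \tag{14}
$$

*is an $\epsilon$-finite basis for all integrals of the family. Each $M_i$ has a pole of order exactly $k_i$.*

*Proof.* By (12) we have $\Lambda_0\subset\Lambda\subset\epsilon^{-\kappa}\Lambda_0$. The elementary divisor theorem over $R$ gives a basis $\tilde F_i$ of $\Lambda_0$ for which (14) is a basis of $\Lambda$. After multiplication by a unit, each $\tilde F_i$ is a combination of the $F_j$ with coefficients polynomial in $\epsilon$.

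Some element of $\Lambda$ has a true pole of order $\kappa$. So one index, say $i=1$, has $k_1=\kappa$ and $\tilde F_1(0)\ne0$. Whenever $\tilde F_j(0)=0$, replace $\tilde F_j$ by $\tilde F_j+\tilde F_1$. This changes $M_j$ into $M_j+\epsilon^{\kappa-k_j}M_1$, so both sets remain bases. ∎

The pole and finite parts of the whole family are thus determined by $\sum_i(k_i+1)$ Taylor coefficients, each obtained by expanding under the integral sign.

No basis of $V$ taken from $\Lambda_0$ has a smaller total expansion depth. Indeed, let $\Lambda'$ be the $R$-span of such a basis, and let $l_i$ be the highest pole of its $i$-th coefficient on $\Lambda$. Then

$$
\sum_il_i\ \ge\ \dim_K\Lambda/\Lambda'\ \ge\ \dim_K\Lambda/\Lambda_0=\sum_ik_i .
$$

## 4 Applications to tadpoles and off-shell diagrams

### 4.1 A one-loop example

Consider the vacuum loop with two lines of independent masses. Put $\Delta=m_2^2-m_1^2$ and $T_i=\Gamma(1+\epsilon)(m_i^2)^{-\epsilon}$. Up to normalization the $T_i$ are convergent tadpoles, and they form the basis obtained by working sector by sector. In this basis a convergent integral acquires a spurious pole:

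$$
F_1:=I(1;1,1)=\frac{T_1-T_2}{\epsilon\,\Delta}.
$$

With $F_2=I(1;2,1)$, partial fractions give

$$
T_1=m_1^2\,(F_1+\Delta F_2),\qquad T_2=T_1-\epsilon\,\Delta F_1 .
$$

At $\epsilon=0$ the functions $F_1,F_2$ span the same space as $1$ and $\log(m_2^2/m_1^2)$. Their values are therefore linearly independent over $K$, and no spurious pole can occur in the basis $F_1,F_2$. An $\epsilon$-finite basis with explicit poles is $T_1/\epsilon,\ F_1$.

### 4.2 Vacuum and off-shell diagrams

Suppose that there are no external momenta, or that they are Euclidean and no proper partial sum of them vanishes. The masses are arbitrary and may be zero. We show that in the basis of the theorem

$$
p(X)\le L\qquad\text{for all }X\in\Lambda. \tag{15}
$$

For such kinematics the Newton polytope of the second Symanzik polynomial is a generalized permutohedron, which means that its edges are parallel to differences of unit vectors [15, 16]. Attach to the graph a self-loop of unit mass with parameter $x_0$. The second Symanzik polynomial becomes $x_0(x_0\,\mathcal U+\mathcal F)$. Hence the Newton polytope $\hat P$ of $x_0\,\mathcal U+\mathcal F$ is a generalized permutohedron. It is affinely isomorphic to $P$, and a nonzero $\beta\in C$ corresponds to the point $(\sigma(\beta),\nu)/h$ of $\hat P$.

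Take a face of $\hat P$ of codimension $k$. Its edge directions divide the $n+1$ coordinates into $k+1$ connected blocks. The sum of the coordinates in each block is a constant integer on the face, and these integers add up to $L+1$. If the face contains a point with all coordinates positive, each of them is at least $1$, so $k\le L$.

Thus $\delta(\beta)\le L$ for every admissible $\beta$ with $\sigma(\beta)\ge1$. Lemma 2, together with (7) and (13), gives (15).

### 4.3 Four-loop tadpoles

The construction applies equally to a finite collection of graphs. One adds their modules $\Lambda_0$ and starts the elimination from the union of their lists (3).

After equal lines in series are merged, the QED-like four-loop tadpoles of [3] belong to finitely many graphs with at most nine lines. They therefore have a basis of convergent scalar integrals, in dimensions not above $20-2\epsilon$, with no coefficient worse than $1/\epsilon^4$. This holds for all dots and numerators, and so for every order of a low energy expansion that leads to these graphs. The bound is attained, since for instance $T_{71}=-1/(6\epsilon^4)+\dots$ [3].

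The basis found in [3] was built from the integrals of one calculation. It leaves aside four masters known in terms of $\Gamma$-functions, and one of its members has a subdivergence. The basis (14) is $\epsilon$-finite for all indices, exempts no master and needs no subtraction.

## 5 General Comments

The list (3) is long and its dimension is high, so in practice one will prefer simpler masters. By (13), a convergent basis has the properties (a)–(c) if and only if it reduces the integrals (3) with regular coefficients. This is a finite test. We have not carried it out at four loops, and we do not decide whether the particular basis of [3] remains $\epsilon$-finite for all indices.

Part (b) also explains when the selection rule of [7] can be met. A convergent basis without poles worse than $1/\epsilon^{2L}$ exists for the whole family exactly when the integrals of the family have no such poles. Any other bound on the true poles carries over to the coefficients in the same way.

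The result has two limits. First, it assumes a Euclidean region. The reduction formulas continue analytically to physical kinematics, but families without such a region are not covered. Second, for a single integral outside case (c) we prove only the estimate (4). Likewise, poles which cancel in a sum of diagrams need not cancel in each coefficient. By (a), however, any pole order that remains is unavoidable in every basis of convergent integrals (1).

### Conclusions

Convergent master integrals can be used without raising the highest pole order of a family. One basis is optimal for all amplitudes of the family at once. A triangular rescaling is not needed to make it explicit where the divergences sit: after a change of basis regular at $\epsilon=0$, multiplication by powers of $1/\epsilon$ turns it into an $\epsilon$-finite basis.

## A Relations among convergent integrals at $\epsilon=0$

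Here we prove Proposition A, and set $\epsilon=0$ throughout. Let

$$
\mathcal M=B\Big/\sum_iE_iB .
$$

By (10) the bracket defines a map $\mathcal M\to\mathbb R[[u]]$. We must show that its kernel $\mathcal N$ is zero.

The module $\mathcal M$ is a version of the compactly supported hypergeometric system of Borisov and Horja [17]. Steps 1 and 2 use familiar tools of that subject, namely Euler–Koszul complexes and complexes indexed by the faces of a cone [18, 19, 20].

The operators $u_j$ and $z_j=y^{\mu_j}-\partial/\partial u_j$ commute with all $E_\rho$ and satisfy $u_iz_j-z_ju_i=\delta_{ij}$. They make $\mathcal M$ a module over the Weyl algebra, with $u_j$ in the role of $\partial/\partial z_j$. Since

$$
[z_j\psi]=-\frac{\partial}{\partial u_j}[\psi],
$$

the kernel $\mathcal N$ is a submodule.

For a face $\tau$ of $C$, let $f_\tau$ be the part of $f$ with exponents in $\tau$. Let $T_\tau$ be the torus with character lattice $\mathbb Z^{n+1}\cap\operatorname{span}\tau$. We write $j\in\tau$ for $\mu_j\in\tau$.

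**Step 1: a resolution of $B$.** Let $B_\tau$ be the quotient of $K[y^{\pm1}][u]$ by the $K[u]$-span of those $y^\beta$ with $\langle\rho,\beta\rangle>0$ for the normal $\rho$ of some facet containing $\tau$. The projections, taken with incidence signs, give a complex

$$
0\to B\to B_C\to\bigoplus_{\operatorname{codim}\tau=1}B_\tau\to\bigoplus_{\operatorname{codim}\tau=2}B_\tau\to\dots\to B_{\{0\}}\to0 , \tag{16}
$$

compatible with $E_\rho$, $u_j$ and $z_j$.

This complex is exact. Let $Q$ be a cross-section of the dual cone of $C$, and let $Q_\beta$ be the union of the faces of $Q$ on which $\beta\le0$. In degree $\beta$, the part of (16) starting at $B_C$ is the augmented cellular cochain complex of $Q_\beta$.

If $\beta\in C^\circ$, then $Q_\beta$ is empty, which accounts for $B$. Otherwise $Q_\beta$ is a deformation retract of the nonempty convex set $Q\cap\{\beta\le0\}$, and so it is contractible. To see this, take the remaining faces of $Q$ in order of decreasing dimension, and in each project radially from an interior point where $\beta>0$.

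**Step 2: a filtration of $\mathcal M$.** Let $k=\operatorname{codim}\tau$. We compute the Koszul cohomology of $E_0,\dots,E_n$ on $B_\tau$, placed in degrees $0,\dots,n+1$.

Monomials with exponent in $S\setminus\tau$ act locally nilpotently on $B_\tau$. Hence $e^{f-f_\tau}$ is an automorphism of $B_\tau$. Conjugation by it replaces $f$ by $f_\tau$ in $E_\rho$, and replaces $z_j$ by $-\partial/\partial u_j$ for $j\notin\tau$.

After this conjugation, $E_\rho=\theta_\rho$ for the $k$ independent forms $\rho$ vanishing on $\tau$. The monomials with exponent outside $\operatorname{span}\tau$ therefore span an acyclic summand. What remains is an exterior algebra on $k$ generators, tensored with the Koszul complex of the other $n+1-k$ operators on $K[T_\tau][u]$.

The latter complex computes the direct image of the rank one connection $e^{-f_\tau}|_{u=0}$ under the map

$$
T_\tau\to\mathbb A^r,\qquad z_j=y^{\mu_j}\ \ (j\in\tau),\qquad z_j=0\ \ (j\notin\tau).
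$$

This map is a closed embedding into the affine open set where $z_j\ne0$ for all $j\in\tau$. By Kashiwara's theorem [21, Theorem 1.6.1], the direct image under a closed embedding is exact and preserves simplicity. So the complex has cohomology only in its top degree $n+1-k$. This cohomology $H_\tau$ has three properties:

- $z_j$ acts invertibly for $j\in\tau$;
- $z_j$ acts locally nilpotently for $j\notin\tau$;
- $H_\tau$ is simple over the Weyl algebra with the $z_j$, $j\in\tau$, inverted.

Now apply the Koszul complex to (16). The resulting spectral sequence converges to the Koszul cohomology of $B$, which in degree $n+1$ is $\mathcal M$. Its first page vanishes in total degree below $n+1$, so no differential enters total degree $n+1$. We obtain submodules

$$
\mathcal M=\mathcal M^0\supset\mathcal M^1\supset\dots\supset\mathcal M^{n+2}=0,\qquad
\mathcal M^k/\mathcal M^{k+1}\hookrightarrow\bigoplus_{\operatorname{codim}\tau=k}H_\tau . \tag{17}
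$$

**Step 3: boundary integrals.** For a lattice point $\beta$ in the relative interior of $\tau$, let $[y^\beta]_\tau$ be the integral of $y^\beta e^{-f_\tau}$ over the positive part of $T_\tau$, with the invariant measure. For $\tau=\{0\}$ it equals $1$. This series does not depend on the $u_j$ with $j\notin\tau$. Its Taylor coefficients in the other $u_j$ are, up to sign, convergent positive integrals, so none of them vanishes.

Each $[y^\beta]_\tau$ lies in the image of $\mathcal M$. Indeed, let $\tau$ be a facet with normal $\rho$. Then $y^\beta\theta_\rho f\in B$. Along an orbit of $\theta_\rho$ the factor $y^\beta$ is constant, while $e^{-f}$ runs from $e^{-f_\tau}$ to $0$. Hence

$$
[\,y^\beta\theta_\rho f\,]=-\int\theta_\rho\big(y^\beta e^{-f}\big)\frac{dy}{y}=[y^\beta]_\tau .
$$

Repeating the argument along a chain of faces gives the claim for every $\tau$.

**Step 4: the kernel vanishes.** For a submodule of $\mathcal M$, let a subscript $\tau$ denote localization at the $z_j$ with $j\in\tau$. Suppose $\mathcal N\ne0$. Since $\mathcal N_{\{0\}}=\mathcal N$, there is a maximal face $\tau$ with $\mathcal N_\tau\ne0$.

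Let $\mathcal N'\supset\mathcal N$ be the submodule of elements whose bracket is a polynomial in each $u_j$ with $j\notin\tau$. On $\mathcal N'/\mathcal N$ the corresponding $z_j$ act locally nilpotently. Together with the maximality of $\tau$, this gives $\mathcal N'_{\tau'}=0$ for every face $\tau'\supsetneq\tau$.

Localize (17) at $\tau$. Only the $H_{\tau'}$ with $\tau'\supseteq\tau$ survive. For $\tau'\supsetneq\tau$, a submodule of $\mathcal N'_\tau$ has no nonzero map to $H_{\tau'}$, because each of its elements is killed by a monomial in $z$ which is invertible on $H_{\tau'}$. Descending through the filtration, we find

$$
0\ne\mathcal N_\tau\subset\mathcal N'_\tau\hookrightarrow H_\tau .
$$

As $H_\tau$ is simple, $\mathcal N_\tau=\mathcal N'_\tau$. But Step 3 provides an element of $\mathcal N'$ whose bracket is killed by no product of derivatives $\partial/\partial u_j$ with $j\in\tau$. So $\mathcal N'_\tau\ne\mathcal N_\tau$, a contradiction. ∎

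## B A finite set of generators

Here we prove Proposition B. The argument is a twisted and relative variant of the comparison between logarithmic forms and the pole order filtration, due to Deligne and Dimca [22, 23].

**Step 1: convergent forms.** Let $Y$ be a smooth projective toric variety over $K$ whose fan refines the normal fan of $P$, and let $D$ be its toric boundary. The polynomial $\mathcal G$ is a section of the nef and big line bundle attached to $P$. Its zero divisor $Z$ has no component in common with $D$. For $k\ge1$,

$$
H^0\big(Y,\omega_Y(kZ)\big)=\operatorname{span}\Big\{\frac{x^\nu}{\mathcal G^k}\frac{dx}{x}\ :\ (k,\nu)\in C^\circ\cap\mathbb Z^{n+1}\Big\}. \tag{18}
$$

By (5) and (8), the integrals $\int\eta\,\mathcal G^\epsilon$ of these forms span $\Lambda_0$, up to one common factor. Put $\nabla=d+\epsilon\,d\log\mathcal G$. It suffices to reduce every form (18) over $R$ to the case $k=n+1$, modulo $\nabla$ of forms whose components are again of type (18). Such $\nabla$-exact terms integrate to zero.

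**Step 2: resolution.** We use Hironaka's theorem in the form of order reduction for the ideal of $Z$, with marking $1$ and boundary $D$ [24, Chapter 3]. It gives a composition $\pi:\tilde Y\to Y$ of blow-ups with smooth centres such that $W=\pi^{-1}(D\cup Z)$ has simple normal crossings. Moreover, starting from $Z_0=Z$, each centre lies in $Z_i$, the divisor $Z_{i+1}$ is the pullback of $Z_i$ minus the new exceptional divisor, and the last $Z_i$ is zero. Centres of codimension one are allowed.

Thus $\pi$ is an isomorphism outside $Z$, and $\pi^*Z$ is the sum of the total transforms of the exceptional divisors. Under one blow-up a vector field acquires at most a simple pole along the exceptional divisor. Hence, if $g$ is a local equation of $Z$ on $Y$ and $\theta=x_e\,\partial/\partial x_e$, the field $g\theta$ is regular on $\tilde Y$.

**Step 3: two complexes.** From now on all sheaves are tensored with $R$ over $K$. Let $\mathcal K^q$ be the sheaf of forms

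$$
\sum_{|J|=q}\phi_J\;d\log x_J\qquad\text{with}\qquad\phi_J\,\frac{dx}{x}\in\omega_{\tilde Y}\big((q+1)\pi^*Z\big).
$$

For $\eta=\phi\,dx/x$, Cartan's formula gives $(\theta\phi)\,dx/x=\operatorname{Lie}_{g\theta}(\eta/g)$. The field $g\theta$ is regular and preserves the ideal $(g)$, so $\theta$ raises the pole by at most $\pi^*Z$. The same is true of multiplication by $\theta\mathcal G/\mathcal G$. Hence $(\mathcal K^\bullet,\nabla)$ is a complex.

Let $\tilde D$ be the strict transform of $D$, and put

$$
\mathcal L^q=\Omega^q_{\tilde Y}(\log W)(-\tilde D).
$$

The forms $d\log x_e$ are logarithmic along $W$. Wedging a section of $\mathcal L^q$ with $n-q$ of them gives a section of $\omega_{\tilde Y}(W-\tilde D)\subset\omega_{\tilde Y}(\pi^*Z)$. So $\mathcal L^\bullet$ is a subcomplex of $\mathcal K^\bullet$.

The two complexes agree outside $\pi^{-1}(Z)$. Allowing arbitrary poles along $\pi^{-1}(Z)$ therefore gives the same complex $\mathcal K_*^\bullet$ for both, and

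$$
\mathcal L^\bullet\subset\mathcal K^\bullet\subset\mathcal K_*^\bullet . \tag{19}
$$

**Step 4: comparison.** The composite inclusion in (19) is a quasi-isomorphism. To see this, pass from $\mathcal L^\bullet$ to $\mathcal K_*^\bullet$ by raising the allowed pole along one component $\{s=0\}$ of $\pi^{-1}(Z)$ at a time. Let $\iota$ be contraction with $s\,\partial/\partial s$ in local coordinates adapted to $W$. On each successive quotient, $\nabla\iota+\iota\nabla$ is multiplication by $-k+\epsilon m$. Here $k\ge1$ is the additional pole order and $m$ is the order of $\mathcal G$ along the component. This factor is a unit of $R$, so the quotient is acyclic.

It follows that the map $\mathbb H^n(\mathcal K^\bullet)\to\mathbb H^n(\mathcal K_*^\bullet)$ is surjective.

The Kawamata–Viehweg theorem [25, Theorem 4.3.1] gives $H^i(\tilde Y,\omega_{\tilde Y}(k\pi^*Z))=0$ for $i,k\ge1$, since $\pi^*Z$ is nef and big. Both hypercohomology groups are therefore computed by global sections. These sections are given by (18), because $\pi_*\omega_{\tilde Y}=\omega_Y$. As $\mathcal K^n=\omega_{\tilde Y}((n+1)\pi^*Z)$, the surjectivity is exactly the reduction required in Step 1. ∎
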